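\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}

\title{A Local Multi-Hamiltonian Formulation for Non-triangular Systems\\ by Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-scale perturbations are used to construct local multi-Hamiltonian hierarchies that are not triangular. The perturbation parameter is identified with the parameter of a Hamiltonian pencil, and Taylor coefficients beyond the order of the perturbation serve as Hamiltonians. Each simple Lie algebra and each $d\ge2$ yield a hierarchy in $d+1$ dimensions with $d$ compatible differential Hamiltonian operators, a hereditary recursion operator, and infinitely many commuting local flows and conserved functionals. We prove that local changes of variables regular at the zero solution cannot make these systems triangular, linear or lower-dimensional. By contrast, the extra variables of the known multi-scale triangular systems can always be removed. Explicit examples of AKNS and Harry Dym types are given.
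\end{abstract}

\section{Introduction}

In $1+1$ dimensions, a pair of compatible Hamiltonian operators is the standard source of commuting local symmetries and conserved functionals \cite{Magri}. This mechanism is hard to carry to higher dimensions. The KP equation, for instance, has no regular recursion operator \cite{ZK}, and its bi-Hamiltonian theory requires bilocal objects \cite{SF}. Here and below, \emph{local} means depending only on the fields and finitely many of their derivatives.

Ma \cite{Ma}, continuing \cite{MF}, showed that a bi-Hamiltonian structure passes to the systems obtained by inserting a multi-scale perturbation series and truncating it. This gave local bi-Hamiltonian systems in $2+1$ dimensions with hereditary recursion operators. Those systems are triangular, and we shall see that an explicit substitution turns them into $1+1$ dimensional systems depending on parameters. Truncation was later extended to Frobenius algebras \cite{SZ}. Central extensions have produced differential Hamiltonian pairs in $2+1$ and $3+1$ dimensions \cite{OR,SS,Sz}, but their chains of flows and Hamiltonians involve inverse operators such as $\p_x^{-1}$. Higher symmetries are also known for breaking soliton equations \cite{KM} and for some cotangent coverings \cite{BKMV}.

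We ask whether the Hamiltonian pair, all the flows and all the conserved functionals can be local for a system that is irreducibly multi-dimensional and nonlinear. The answer is affirmative in every dimension. The simplest of our systems is
\begin{equation}\label{first}
\eta_{it}=[s,\eta_{i+1}]+[\eta_0,\eta_i]-\frac{\p\eta_0}{\p y_i},\qquad 0\le i\le d-1,\quad \eta_d=0 .
\end{equation}
The fields take values in a simple Lie algebra, $s$ is a generic constant element of a Cartan subalgebra, and $\eta_0$ has no Cartan part. We show that (\ref{first}) has $d$ compatible local Hamiltonian structures and belongs to an infinite local hierarchy. We also show that no member of this hierarchy can be made triangular, linear or lower-dimensional, in the precise sense of Theorem~\ref{irr}. To our knowledge, no hierarchy has previously been shown to have all these properties, even for $d=2$.

Several ingredients are known. For $d=1$ our construction is of the type introduced by Antonowicz and Fordy \cite{AF} and by Reyman and Semenov-Tian-Shansky \cite{RS}, and the block form of our operators is theirs. Compatible brackets indexed by polynomials appear in \cite{FG,Ya}. Lax operators whose derivatives are multiplied by powers of the spectral parameter go back to \cite{ZS}. For $\mathfrak{sl}_2$ and $d=2$, system (\ref{first}) is the Zakharov--Strachan equation \cite{St} with a different choice of time. Resonances were used as obstructions in \cite{ZSch}. Our contribution is the fully local multi-Hamiltonian formulation in arbitrary dimension and the proof of irreducibility.

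Section 2 introduces the systems, and Section 3 establishes their multi-Hamiltonian formulation. Section 4 applies it to simple Lie algebras and proves irreducibility. Section 5 gives explicit examples, and Section 6 closes with some remarks.

\section{Non-triangular systems by perturbations}

{\bf 2.1 Bi-Hamiltonian systems:}

Let $J,M$ be a Hamiltonian pair for a vector field variable $u(x)$, $x\in\mathbb R$. We assume that both are matrix differential operators whose coefficients are differential polynomials in $u$. Let $\int H_j\,dx$, $j\ge0$, be local functionals whose gradients $G_j$ satisfy
\begin{equation}\label{chain}
JG_0=0,\qquad JG_{j+1}=MG_j,\quad j\ge0 .
\end{equation}
The densities need only be smooth, for $u$ in some open set. Neither operator is required to be invertible.

\medskip\noindent
{\bf 2.2 Multi-scale perturbations:}

Fix $N\ge0$ and $d\ge1$. As in \cite{Ma}, put
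\begin{equation}
\hat u=\sum_{i=0}^N\e^i\eta_i(t,y_0,\dots,y_{d-1}),\qquad
D=\sum_{i=0}^{d-1}\e^i\p_i,\qquad \p_i=\frac{\p}{\p y_i}.
\end{equation}
A hat on a local function or operator means that $u$ and $\p_x$ are replaced by $\hat u$ and $D$, and that the result is expanded in powers of $\e$. Every coefficient is then local in $\eta=(\eta_0,\dots,\eta_N)$. The triangular systems of \cite{Ma} are
\begin{equation}\label{tri}
\hat u_t\equiv\sum_j\e^j\hat K_j\pmod{\e^{N+1}},
\end{equation}
where each $K_j$ is a multiple of a flow of the original hierarchy. The following elementary observation shows that truncation produces nothing essentially multi-dimensional.

\begin{proposition}\label{remove}
The invertible differential substitution
\[
\hat u\equiv T\hat v\pmod{\e^{N+1}},\qquad T=\exp\bigl(-y_0(D-\p_0)\bigr),
\]
transforms (\ref{tri}) into the same system with $D$ replaced by $\p_0$.
\end{proposition}

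\begin{proof}
Modulo $\e^{N+1}$, $T$ is the exponential of a nilpotent derivation, so it commutes with the formation of smooth functions of the fields. It also commutes with $\p_t$ and with $D-\p_0$. Finally $\p_0T=T(\p_0-(D-\p_0))$, which gives $DT=T\p_0$.
\end{proof}

For the first $2+1$ dimensional KdV system of \cite{Ma}, the substitution is $\eta_0=v_0$, $\eta_1=v_1-xv_{0y}$.

\medskip\noindent
{\bf 2.3 Non-triangular systems:}

We therefore do not truncate. Instead, we use $\e$ also as the parameter of the pencil, and assume the \emph{degree condition}
\begin{equation}\label{deg}
\cP(\e):=\e\hat M-\hat J=\sum_{l=0}^{N+1}\e^lP_l .
\end{equation}
That is, $\cP$ has degree at most $N+1$ in $\e$. Define
\begin{equation}
R=\sum_{j\ge0}\e^j\hat G_j=\sum_{m\ge0}\e^mR_m,\qquad
\sum_{j\ge0}\e^j\int\hat H_j\,dy=\sum_{m\ge0}\e^m\cH_m ,
\end{equation}
and set $R_m=0$, $\cH_m=0$ for $m<0$. By (\ref{chain}), $\cP R=0$.

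Let the subscripts $+$ and $-$ select the nonnegative and the negative powers of $\e$. Our systems are
\begin{equation}\label{flow}
\hat u_{t_n}=\cP\,(\e^{-n}R)_+=-\cP\,(\e^{-n}R)_- .
\end{equation}
The middle expression has no negative powers of $\e$, and by (\ref{deg}) the last has none above $\e^N$. So (\ref{flow}) is a closed local system $\eta_{t_n}=X_n$, with components
\begin{equation}\label{comp}
(X_n)_i=\sum_{l=0}^{i}P_lR_{n+i-l}=-\sum_{l=i+1}^{N+1}P_lR_{n+i-l},\qquad 0\le i\le N .
\end{equation}
These formulas hold for every integer $n$, with $X_n=0$ for $n\le0$.

\section{Multi-Hamiltonian formulation}

For a scalar polynomial $p$ of degree at most $N+1$, define a block operator $B(p)$ by the Bezoutian
\begin{equation}\label{bez}
\sum_{i,j=0}^NB(p)_{ij}\,\e^i\mu^j=\frac{p(\e)\cP(\mu)-p(\mu)\cP(\e)}{\e-\mu}.
\end{equation}
Write $B_\nu=B(\e^\nu)$ for $0\le\nu\le N+1$. Expanding (\ref{bez}), with $P_l=0$ for $l<0$ and $l>N+1$, gives
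\begin{equation}\label{blocks}
(B_\nu)_{ij}=\begin{cases}
P_{i+j-\nu+1},& i,j<\nu,\\
-P_{i+j-\nu+1},& i,j\ge\nu,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
The last operator $B_{N+1}$ has the anti-triangular form used in \cite{Ma}. The Hamiltonians there are coefficients of $\e^N$. Those that we pair with $B_{N+1}$ are coefficients of higher powers.

\begin{theorem}\label{multi}
Assume (\ref{chain}) and (\ref{deg}). Then every linear combination of the differential operators $B_0,\dots,B_{N+1}$ is Hamiltonian, and
\begin{equation}\label{mh}
X_n=B_\nu\frac{\delta\cH_{n+\nu-1}}{\delta\eta},\qquad 0\le\nu\le N+1 .
\end{equation}
The local functionals $\cH_m$ are in involution for every $B_\nu$, and the local flows $X_n$ commute.
\end{theorem}

\begin{proof}
Suppose first that $p$ has $N+1$ distinct real roots $z_0,\dots,z_N$. The fields $v_a=\hat u|_{\e=z_a}$ are obtained from $\eta$ by an invertible constant linear map. In these variables, the $(a,b)$ block of $B(p)$ is the value of (\ref{bez}) at $\e=z_a$, $\mu=z_b$. This value is $0$ for $a\ne b$ and $p'(z_a)\cP(z_a)$ for $a=b$.

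Now $\cP(z_a)$ is the Hamiltonian operator $z_aM-J$, written for the field $v_a$ and the nonzero constant vector field $D|_{\e=z_a}$. It remains Hamiltonian in $d$ variables, because in suitable linear coordinates the other $d-1$ variables are parameters. Thus $B(p)$ is a direct sum of Hamiltonian operators.

Skew-symmetry and the Jacobi identity for $B(p)$ are polynomial conditions on the coefficients of $p$. They hold on a nonempty open set of real polynomials, and hence for all $p$. Since $B(p)$ is linear in $p$, the first assertion follows.

Integration by parts with respect to $D$ gives $\delta\int\hat H_j\,dy/\delta\eta_i=\e^i\hat G_j$. Therefore
\begin{equation}\label{grad}
\frac{\delta\cH_m}{\delta\eta_i}=R_{m-i}.
\end{equation}
Insert (\ref{grad}) with $m=n+\nu-1$ into (\ref{blocks}), and put $l=i+j-\nu+1$. Row $i$ gives the first sum in (\ref{comp}) if $i<\nu$, and the second if $i\ge\nu$. This proves (\ref{mh}) for all integers $n$.

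For $\nu\ge1$, (\ref{mh}) and skew-symmetry give
\[
\{\cH_a,\cH_b\}_\nu=\{\cH_a,\cH_{b-1}\}_{\nu-1}=\{\cH_{a+1},\cH_{b-1}\}_\nu .
\]
Repeating this until the second index is negative shows that all these brackets vanish, including those with $\nu=0$. Hamiltonians in involution generate commuting flows.
\end{proof}

The first part of the proof also recovers the Hamiltonian pair of \cite{Ma}, without (\ref{deg}). One takes $p$ monic of degree $N+1$, replaces $\cP$ by the remainder modulo $p$ of a linear combination of $\hat J$ and $\hat M$, and then sets $p=\e^{N+1}$. Condition (\ref{deg}) is what makes different choices of $p$ compatible.

\section{Irreducible systems in every dimension}

{\bf 4.1 The hierarchies:}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h=\g_0$, root spaces $\g_\alpha=\C E_\alpha$, and $h_\alpha=[E_\alpha,E_{-\alpha}]$. Gradients are identified with $\g$-valued functions by a nonzero invariant form. Choose $s\in\h$ such that the numbers $s_\alpha=\alpha(s)$, for roots $\alpha$, are pairwise distinct. They are then nonzero. Put $s_0=0$, and take the Hamiltonian pair
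\begin{equation}\label{pair}
J=-\ad s,\qquad M=\p_x+\ad u .
\end{equation}

We use the homogeneous Drinfeld--Sokolov theorem \cite{DS}, in the form given in \cite{DKV}. There is a series $U=\sum_{j\ge1}\e^jU_j$ of $\g$-valued differential polynomials, vanishing at $u=0$, such that the coefficients of
\begin{equation}\label{ds}
\sum_{j\ge0}\e^jG_j=e^{-\ad U}s
\end{equation}
are gradients of local polynomial functionals and satisfy (\ref{chain}). In particular, $R=s$ at $\eta=0$, and the part of $R$ linear in $\eta$ has no $\h$-component.

Take $d\ge2$ and $N=d-1$. Then (\ref{deg}) holds, with
\[
\cP=\ad s+\e(D+\ad\hat u),\qquad P_0=\ad s,\qquad P_{i+1}=\p_i+\ad\eta_i .
\]
The system (\ref{flow}) is the Lax equation
\[
[D+\e^{-1}s+\hat u,\ \p_{t_n}-\e(\e^{-n}R)_-]=0 .
\]
For $\nu\ge1$, the only nonzero entry in block row $0$ and in block column $0$ of $B_\nu$ is $\ad s$. So the $\h$-component of $\eta_0$ is constant under all the flows, and it enters $B_1,\dots,B_d$ only as a parameter. \emph{From now on we set it equal to zero.} There remain $L=d\dim\g-\dim\h$ fields. Since $R_0=s$ and $R_1=\eta_0$, the flow $X_2$ is (\ref{first}).

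\begin{theorem}\label{exist}
The flows $X_n$, $n\ge1$, are commuting, linearly independent differential polynomial systems in $d+1$ dimensions. Each is Hamiltonian with respect to the $d$ linearly independent, compatible, nondegenerate differential operators $B_1,\dots,B_d$. The $\cH_n$, $n\ge1$, are linearly independent local conserved functionals in involution. The operator $\Phi=B_{d-1}B_d^{-1}$ is hereditary, and $\Phi X_n=X_{n+1}$.
\end{theorem}

\begin{theorem}\label{irr}
Fix $m\ge1$ and consider the system $\eta_t=X_{m+1}$.

{\rm(a)} Let $W=(W^1,\dots,W^\ell)$, $\ell\ge1$, be local functions of $\eta$ that are analytic at zero, vanish there, and do not depend explicitly on $(t,y)$. Suppose that the symbol of their linear part has rank $\ell$ for generic wave vectors. If $W$ satisfies a closed evolution system $W_t=F(W)$, with $F$ local of the same kind, then $\ell=L$ and $F$ is nonlinear.

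{\rm(b)} Consider any analytic change of the coordinates $(t,y)$, together with a local analytic change of the fields near $\eta=0$ that has a local inverse and may depend explicitly on $(t,y)$. No such transformation yields an evolution system whose linearization at the image of $\eta=0$ is block triangular, with each diagonal block free of derivatives in some spatial coordinate.
\end{theorem}

Part (a) excludes every triangular form and every linear form reached by an invertible translation-invariant local change of fields, analytic at zero. Indeed, one takes for $W$ the leading block of the new fields, or all of them. Part (b) with a single block excludes any reduction of the kind in Proposition~\ref{remove}. With several blocks, it excludes triangular systems assembled from lower-dimensional ones.

\medskip\noindent
{\bf 4.2 Linear and quadratic terms:}

We use plane waves $\psi(\e)\exp(\sum_ik_iy_i)$ with $k\in\C^d$. The amplitude $\psi$ is a $\g$-valued polynomial of degree less than $d$ whose constant term has no $\h$-part. For $\alpha$ a root or zero, and $z\in\C^*$, put
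\[
\pi_\alpha(\e;k)=s_\alpha+\sum_{i=0}^{d-1}k_i\e^{i+1},\qquad
\Pi_\alpha(z)=\{k:\pi_\alpha(z;k)=0\}.
\]
At $\eta=0$, the operator $\cP$ acts on $\g_\alpha$-valued waves as multiplication by $\pi_\alpha$. Since $d\ge2$, the hyperplanes $\Pi_\alpha(z)$ and $\Pi_\beta(z')$ are not parallel when $z\ne z'$. For $k\in\Pi_\alpha(z)$ and $E\in\g_\alpha$, define the amplitude
\[
\phi(k,z;E)=\frac{\pi_\alpha(\e;k)}{\e-z}\,E .
\]

Let $V=(\e^{-m-1}R)_-$, and let superscripts denote the degree in the fields. By (\ref{flow}), the linear and quadratic parts of $X=X_{m+1}$ are
\begin{align}
X^{(1)}&=\e^{-m}[s,\hat u]-(\ad s+\e D)V^{(1)},\label{lin}\\
X^{(2)}&=-\e[\hat u,V^{(1)}]-(\ad s+\e D)V^{(2)}.\label{quad}
\end{align}
Write $A(k)$ for the symbol of $X^{(1)}$.

For a $\g_\alpha$-valued amplitude $\psi$, the equation $\cP R=0$ gives $R^{(1)}=s_\alpha\e\psi/\pi_\alpha$ when $\alpha\ne0$. For $\alpha=0$ we have $R^{(1)}=0$, by (\ref{ds}). For $\psi=\phi(k,z;E)$ it follows that
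\begin{equation}\label{V1}
V^{(1)}=s_\alpha g_zE,\qquad g_z(\e)=\frac{\e^{-m}-z^{-m}}{\e-z},\qquad g_z(z)=-mz^{-m-1}.
\end{equation}
Then (\ref{lin}) gives
\begin{equation}\label{eig}
A(k)\,\phi(k,z;E)=s_\alpha z^{-m}\,\phi(k,z;E).
\end{equation}
Every $\h$-valued amplitude lies in $\ker A(k)$.

There is a nonempty Zariski open set $\Gamma\subset\C^d$ on which all the $\pi_\alpha$ have $d$ simple zeros and the nonzero eigenvalues in (\ref{eig}) are pairwise distinct. To see the second property, suppose that $s_\alpha z^{-m}=s_\beta z'^{-m}$ with $(\alpha,z)\ne(\beta,z')$. Then $z'=\theta z$ for one of finitely many constants $\theta\ne1$. The sets $\Pi_\alpha(z)\cap\Pi_\beta(\theta z)$ have codimension two, so their union over $z$ has dimension less than $d$.

For $k\in\Gamma$, Lagrange interpolation expands any amplitude $\psi=\sum_\alpha\psi_\alpha$, with $\psi_\alpha$ valued in $\g_\alpha$, as
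\begin{equation}\label{lag}
\psi=\sum_\alpha\ \sum_{z\ne0,\ \pi_\alpha(z;k)=0}\frac{\phi(k,z;\psi_\alpha(z))}{\pi_\alpha'(z;k)},
\end{equation}
where the prime is $\p/\p\e$. In particular, $A(k)$ is diagonalizable, and its kernel consists exactly of the $\h$-valued amplitudes.

For two waves with amplitudes $\psi_1,\psi_2$ and wave vectors $k,l$, let $X^{(2)}(\psi_1,\psi_2)$ be the amplitude of the mixed term in $X^{(2)}$. Its wave vector is $\kappa=k+l$. Suppose that $\psi_1,\psi_2$ are eigenvectors with eigenvalues $\omega_1,\omega_2$, and that $\kappa\in\Gamma$. The \emph{resonant part} of $X^{(2)}(\psi_1,\psi_2)$ is its component in the eigenspace of $A(\kappa)$ for $\omega_1+\omega_2$.

\begin{lemma}\label{res}
Let $\alpha$ be a root, $k\in\Pi_\alpha(z)$, $\psi_1=\phi(k,z;E_\alpha)$ and $\kappa=k+l\in\Gamma$.

{\rm(i)} If $l\in\Pi_0(z)$ and $\psi_2=a(\e)$ is $\h$-valued, the resonant part is
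\[
ms_\alpha z^{-m}\,\frac{\alpha(a(z))}{\pi_\alpha'(z;\kappa)}\,\phi(\kappa,z;E_\alpha).
\]

{\rm(ii)} If $l\in\Pi_{-\alpha}(z)$ and $\psi_2=\phi(l,z;E_{-\alpha})$, the resonant part is
\[
-ms_\alpha z^{-m}\,\phi(\kappa,z;h_\alpha).
\]
\end{lemma}

\begin{proof}
The $\g_\beta$-component of the last term in (\ref{quad}) vanishes at the nonzero zeros of $\pi_\beta(\e;\kappa)$. So that term does not contribute to (\ref{lag}). By (\ref{V1}), the first term in (\ref{quad}) equals, in the two cases,
\[
-s_\alpha\,\e g_z\,\alpha(a(\e))\,E_\alpha
\qquad\text{and}\qquad
s_\alpha\,\e g_z\,\frac{\pi_0(\e;\kappa)}{\e-z}\,h_\alpha .
\]
Here we used $\pi_\alpha(\e;k)+\pi_{-\alpha}(\e;l)=\pi_0(\e;\kappa)$.

In case (i), $\kappa\in\Pi_\alpha(z)$ and $\omega_1+\omega_2=s_\alpha z^{-m}$, so only the value at $\e=z$ is needed. In case (ii), $\kappa\in\Pi_0(z)$ and $\omega_1+\omega_2=0$, and the displayed expression vanishes at all the other nonzero zeros of $\pi_0(\e;\kappa)$. In both cases, (\ref{lag}) gives the result.
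\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Commutativity, compatibility and involution follow from Theorem~\ref{multi}. The linear parts of the $X_n$ have common eigenvectors with eigenvalues $s_\alpha z^{1-n}$, where $z$ is arbitrary. Hence the $X_n$ are linearly independent, and so are the $\cH_n$, because $X_n=B_1\,\delta\cH_n/\delta\eta$.

At $\eta=0$, the symbol of $B(p)$ on $\g_\alpha$ is the Bezoutian of $p$ and $\pi_\alpha$. It vanishes for all $k$ only if $p=0$, so the $B_\nu$ are independent. By (\ref{blocks}), each $B_\nu$ at $\eta=0$ consists of anti-triangular blocks. Their anti-diagonal entries are $s_\alpha$ or $-\p_{d-1}$ on $\g_\alpha$, and $\p_0$ or $-\p_{d-1}$ on $\h$. Thus each $B_\nu$ is nondegenerate.

To invert $B_d$, write its argument $(\xi_0,\dots,\xi_N)$ as $\Xi=\sum_j\e^{N-j}\xi_j$ and solve $\cP\Xi\equiv f\pmod{\e^d}$ recursively. The root components of the equation at order $\e^i$ determine those of $\Xi_i$. For $i<N$, the $\h$-component at order $\e^{i+1}$ then determines that of $\Xi_i$, by means of $\p_0^{-1}$. The coefficient $\Xi_N=\xi_0$ has no $\h$-component. The quotient of a Hamiltonian pair by an invertible member is hereditary \cite{FF}, and $\Phi X_n=X_{n+1}$ follows from (\ref{mh}).
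\end{proof}

\noindent
{\bf 4.3 Proof of Theorem \ref{irr}(a):}

Shrink $\Gamma$ so that $W^{(1)}(k)$ has rank $\ell$ on it. The linear terms of $W_t=F(W)$ give $W^{(1)}A=F^{(1)}W^{(1)}$. Hence, for $k\in\Gamma$, the matrix $F^{(1)}(k)$ is diagonalizable and $\ker W^{(1)}(k)$ is invariant under $A(k)$. For two eigenvectors as in Section 4.2, the mixed quadratic terms give
\[
W^{(1)}(\kappa)X^{(2)}(\psi_1,\psi_2)
=\bigl(F^{(1)}(\kappa)-\omega_1-\omega_2\bigr)W^{(2)}(\psi_1,\psi_2)
+F^{(2)}\bigl(W^{(1)}\psi_1,W^{(1)}\psi_2\bigr).
\]
Projecting onto the eigenspace of $F^{(1)}(\kappa)$ for $\omega_1+\omega_2$, we obtain the following rule.
\begin{quote}
$(*)$ If $\kappa\in\Gamma$ and the term with $F^{(2)}$ vanishes, then $W^{(1)}(\kappa)$ annihilates the resonant part of $X^{(2)}(\psi_1,\psi_2)$.
\end{quote}

Call $z\in\C^*$ \emph{admissible} if every $\Pi_\alpha(z)$, including $\Pi_0(z)$, meets $\Gamma$. The intersections are then dense in these hyperplanes. The complement of $\Gamma$ contains only finitely many hyperplanes, so all but finitely many $z$ are admissible.

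Say that $E\in\g_\alpha$ is \emph{killed at $z$} if $W^{(1)}(\kappa)\phi(\kappa,z;E)=0$ for all $\kappa\in\Pi_\alpha(z)$. For admissible $z$, Lemma~\ref{res} and $(*)$ give two implications.
\begin{enumerate}
\item[(I)] If $W^{(1)}(l)a=0$ for one $l\in\Pi_0(z)$ and one $\h$-valued $a$ with $\alpha(a(z))\ne0$, then $E_\alpha$ is killed at $z$. To see this, take $k=\kappa-l$ with $\kappa\in\Pi_\alpha(z)\cap\Gamma$ arbitrary.
\item[(II)] If $W^{(1)}(k)\phi(k,z;E_\alpha)=0$ for one $k\in\Pi_\alpha(z)$, then $h_\alpha$ is killed at $z$. To see this, take $l=\kappa-k$ with $\kappa\in\Pi_0(z)\cap\Gamma$ arbitrary.
\end{enumerate}
If $h_\alpha$ is killed at $z$, apply (I) to $a=\phi(l,z;h_\alpha)$ with $l\in\Pi_0(z)\cap\Gamma$. Since $a(z)=\pi_0'(z;l)h_\alpha$, every $E_\beta$ with $\beta(h_\alpha)\ne0$ is killed at $z$. The root system is irreducible and the $h_\alpha$ span $\h$. So the hypothesis of either (I) or (II) implies that all the root vectors, and all of $\h$, are killed at $z$. Let $Z$ be the set of admissible $z$ with this property.

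Suppose that $\ell<L$. We claim that $Z$ is infinite. Otherwise, choose $k\in\Gamma$ outside all the $\Pi_\alpha(z)$ for which $z$ is inadmissible or lies in $Z$. The nonzero invariant subspace $\ker W^{(1)}(k)$ contains an eigenvector. This is either a multiple of some $\phi(k,z;E_\alpha)$, or a nonzero $\h$-valued amplitude $a$. In the latter case, (\ref{lag}) shows that $a(z)\ne0$ at some nonzero zero $z$ of $\pi_0(\e;k)$. In both cases $z$ is admissible, and (I) or (II) puts it in $Z$. This contradicts the choice of $k$.

Now parametrize $\Pi_\alpha(z)$ by $k_1,\dots,k_{d-1}$. Then $W^{(1)}(k)\phi(k,z;E)$ is polynomial in these variables and a Laurent polynomial in $z$. It vanishes for infinitely many $z$, and hence identically. By (\ref{lag}), $W^{(1)}=0$ on $\Gamma$, which contradicts $\ell\ge1$. Therefore $\ell=L$.

Finally, if $F^{(2)}=0$, then $(*)$ applies to every pair in Lemma~\ref{res}(ii). It produces a nonzero vector in $\ker W^{(1)}(\kappa)$ for $\kappa\in\Gamma$, which is impossible because $\ell=L$. \qed

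\medskip\noindent
{\bf 4.4 Proof of Theorem \ref{irr}(b):}

Fix a root $\alpha$. The points $(\omega,k)=(s_\alpha z^{-m},k)$ with $k\in\Pi_\alpha(z)$ are dense in an irreducible hypersurface $\Delta(\omega,k)=0$ in $\C^{d+1}$. We take $\Delta$ irreducible. By (\ref{eig}), it divides $\det(\omega-A(k))$.

We first show that \emph{the $d+1$ partial derivatives of $\Delta$ are linearly independent}. A linear relation among them is a constant vector $(c_*,c_0,\dots,c_{d-1})$ tangent to the hypersurface. Differentiating the parametrization, we find that tangency means
\[
ms_\alpha\sum_ic_iz^{i+1}=c_*\,z^{m+1}\pi_\alpha'(z;k),\qquad k\in\Pi_\alpha(z).
\]
As $d\ge2$, the function $\pi_\alpha'(z;k)$ is not constant on $\Pi_\alpha(z)$. Hence $c_*=0$, and then all $c_i=0$.

Let $\cO$ be the field of germs of meromorphic functions of $(t,y)$ at a point, and let $\cD=\cO[\p_t,\p_0,\dots,\p_{d-1}]$. Filter $\cD$ by giving weight $0$ to $\cO$, weight $m$ to $\p_t$, and weight $i+1$ to $\p_i$. Then $\gr\cD=\cO[\omega,k]$ is commutative. Over $\cO$, the polynomial $\Delta$ remains irreducible and its partial derivatives remain independent.

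For a finitely generated $\cD$-module, the support of the associated graded module does not depend on the choice of a good filtration. In a short exact sequence, the support of the middle term is the union of the other two supports \cite[Appendix D]{HTT}.

The linearized system $\eta_t=A(\p)\eta$ defines a $\cD$-module $\mathcal M$. Give $\eta_i$ weight $i+1$ and $\e$ weight $-1$. Then (\ref{lin}) and the formula for $R^{(1)}$ show that this constant coefficient system is weighted homogeneous. Hence $\gr\mathcal M$ is presented by the matrix $\omega-A(k)$, and its support is $\{\det(\omega-A(k))=0\}$.

Suppose that a transformation as in (b) exists. Its linearization identifies $\mathcal M$ with the module of the transformed linearized system. So $\mathcal M$ is an iterated extension of the modules of the diagonal blocks. One of them, say $\mathcal N=\cD^q/I$, has $\{\Delta=0\}$ in its support, and that support lies in the support of $\mathcal M$. Filter $\mathcal N$ with all its generators in degree $0$. The annihilator $\mathfrak a$ of $\gr\mathcal N$ then satisfies $0\ne\mathfrak a\subset(\Delta)$.

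By hypothesis, $I$ is generated by rows that commute with a coordinate function $\zeta$. Therefore $[I,\zeta]\subset I$. Let $w$ be the least weight of an operator among $\p_t,\p_0,\dots,\p_{d-1}$ that does not annihilate $\zeta$. Commutation with $\zeta$ lowers the filtration by $w$. It induces on $\gr\cD$ a derivation $\vartheta$ that is a nonzero $\cO$-linear combination of $\p/\p\omega$ and the $\p/\p k_i$. This derivation preserves $\gr I$, and hence $\mathfrak a$.

Now $\vartheta\Delta$ is nonzero and has lower degree than $\Delta$, so it is not divisible by $\Delta$. Choose a nonzero $f\in\mathfrak a$ in which $\Delta$ has the least possible multiplicity $j\ge1$. Then $\Delta$ has multiplicity $j-1$ in $\vartheta f\in\mathfrak a$, a contradiction. \qed

\section{Illustrative examples}

We take $d=2$ and write $x=y_0$, $y=y_1$.

\medskip\noindent
{\bf 5.1 The AKNS case:}

Choose a basis of $\mathfrak{sl}_2$ with $[s,e]=e$, $[s,f]=-f$, $[e,f]=s$, and normalize the invariant form by $(s,s)=(e,f)=1$. Put
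\[
\eta_0=qe+rf,\qquad \eta_1=as+ve+wf .
\]
From $\cP R=0$ and $(R,R)=1$ we obtain
\[
R_0=s,\qquad R_1=\eta_0,\qquad R_2=(v-q_x)e+(w+r_x)f-qr\,s .
\]
The Hamiltonian pair is
\[
B_1=\begin{bmatrix}\ad s&0\\0&-\p_y-\ad\eta_1\end{bmatrix},\qquad
B_2=\begin{bmatrix}0&\ad s\\ \ad s&\p_x+\ad\eta_0\end{bmatrix}.
\]
The first conserved functionals are
\begin{align*}
\cH_1&=\iint(a+qr)\,dxdy,\qquad \cH_2=\iint(qw+rv+qr_x)\,dxdy,\\
\cH_3&=\iint\bigl((v-q_x)(w+r_x)+qr_y-aqr-\tfrac12q^2r^2\bigr)\,dxdy .
\end{align*}
The flow $X_2=B_1\,\delta\cH_2/\delta\eta=B_2\,\delta\cH_3/\delta\eta$ reads
\begin{equation}\label{ex1}
\left\{\begin{array}{ll}
q_t=v-q_x,& r_t=-w-r_x,\\
v_t=-q_y-aq,& w_t=-r_y+ar,\\
a_t=qw-rv .&
\end{array}\right.
\end{equation}
Eliminating $v$ and $w$ gives
\[
q_{tt}+q_{xt}+q_y+aq=0,\qquad r_{tt}+r_{xt}-r_y+ar=0,\qquad a_t=-(\p_t+\p_x)(qr).
\]
This is the Zakharov--Strachan equation, in which $y$ is normally the time and $a$ is a nonlocal potential. With $t$ as the time, the whole bi-Hamiltonian chain is local.

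The next flow, $X_3=B_1\,\delta\cH_3/\delta\eta$, is
\begin{equation}\label{ex2}
\left\{\begin{array}{l}
q_t=q_{xx}-v_x-q_y-aq-q^2r,\\
r_t=-r_{xx}-w_x-r_y+ar+qr^2,\\
v_t=q_{xy}-v_y-a(v-q_x)-qrv,\\
w_t=-r_{xy}-w_y+a(w+r_x)+qrw,\\
a_t=(qr)_y-vr_x-wq_x .
\end{array}\right.
\end{equation}
Theorem~\ref{irr} applies to both (\ref{ex1}) and (\ref{ex2}). For $d=3$, the same algebra gives an irreducible local tri-Hamiltonian hierarchy with eight fields in $3+1$ dimensions.

\medskip\noindent
{\bf 5.2 The Harry Dym case:}

The pair $J=4u\p_x+2u_x$, $M=-\p_x^3$ has a local chain (\ref{chain}) on $u>0$, with $H_0=2u^{1/2}$ \cite{Magri,BDK}. For $d=2$, the operator
\[
\cP=-\e D^3-4\hat uD-2(D\hat u)
\]
has degree $\max(4,N+1)$. So (\ref{deg}) holds for every $N\ge3$.

Take $N=3$. Put $\rho=\eta_0^{-1/2}$, and write
\[
\Lambda_x\eta=4\eta\rho_x+2\eta_x\rho,\qquad \Lambda_y\eta=4\eta\rho_y+2\eta_y\rho .
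\]
Since $\Lambda_y\eta_0=0$, the flow $X_1$ is
\begin{equation}\label{ex3}
\left\{\begin{array}{l}
\eta_{0t}=\rho_{xxx}+\Lambda_x\eta_1,\\
\eta_{1t}=3\rho_{xxy}+\Lambda_x\eta_2+\Lambda_y\eta_1,\\
\eta_{2t}=3\rho_{xyy}+\Lambda_x\eta_3+\Lambda_y\eta_2,\\
\eta_{3t}=\rho_{yyy}+\Lambda_y\eta_3 .
\end{array}\right.
\end{equation}
By Theorem~\ref{multi}, this $2+1$ dimensional system is Hamiltonian with respect to the five compatible differential operators $B_0,\dots,B_4$. It commutes with all the local flows $X_n$. Its Hamiltonian for $B_0$ is $\iint2\eta_0^{1/2}\,dxdy$.

\section{Concluding remarks}

Continuing a multi-scale expansion beyond its order has given local multi-Hamiltonian hierarchies in every dimension. The triangular form of the examples in \cite{Ma} is therefore a consequence of truncation, and is not forced by locality. The systems of Section 4 are not of KP type, to which the obstruction of \cite{ZK} applies. Their dispersion varieties are swept out by the hyperplanes $\Pi_\alpha(z)$, on each of which the frequency is constant. This geometry also supplies the resonances used in Section 4.3.

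The construction has limits. The triangular formulation of \cite{Ma} works for any Hamiltonian pair, whereas Theorem~\ref{multi} needs the degree condition (\ref{deg}). The scalar KdV pair satisfies it only for $d=1$, where it gives coupled KdV systems of Antonowicz--Fordy type. Theorem~\ref{irr} concerns the hierarchies of Section 4, and we have not proved an analogue for (\ref{ex3}). It also does not address nonlocal transformations, transformations singular at the zero solution, or field-dependent changes of the independent variables.

It would be interesting to know whether nonlinear Hamiltonian pairs, such as that of the Boussinesq equation, have irreducible local extensions of a similar kind.

\end{document}
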